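# An Algebraic No-Go Theorem for Massless Anyons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider superselection sectors with finite statistics, localizable in space-like cones of the $2+1$-dimensional Minkowski space, for observables with the Bisognano-Wichmann property. If such a sector contains a massless particle which is not of continuous spin, its monodromy with every sector is trivial. The particle is then a para-boson or a para-fermion, and the rotation by $2\pi$ acts on it as $\pm1$. In a scale invariant theory the same holds for all sectors, whether or not they contain particles. No scattering theory is used, and nothing is assumed about the rest of the mass spectrum.

## Introduction

In two space dimensions identical particles may obey braid group statistics [16, 26]. In Quantum Field Theory this possibility arises because a charge may be localizable only in space-like cones, as Buchholz and Fredenhagen found [7]. The statistics of such charges in $2+1$ dimensions was analysed in [11, 12], and its connection with the spin was proved by Longo under modular covariance [18] and by Mund for massive particles [22].

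The known dynamical restrictions on relativistic anyons concern particles of positive mass. Mund showed that they cannot be created by free fields [21]. Bros and Mund strengthened this by showing that they must scatter [5].

Representation theory allows massless anyons as well. In the universal covering of the Lorentz group the stabilizer of a light-like momentum is $\mathbb R\times\mathbb Z$, where $\mathbb Z$ is generated by the rotation by $2\pi$. A massless irreducible representation of the Poincaré group is said to have *discrete spin* if the factor $\mathbb R$ acts trivially, and *continuous spin* otherwise. In both cases the rotation by $2\pi$ may act by any phase.

The usual massless field equations give discrete spin and the phases $\pm1$ only [2, 10], and it has been remarked that the picture of adiabatic exchange does not extend to massless particles [23]. Neither observation excludes massless anyons, since massive anyons have no free fields either. To our knowledge the question has not been decided on general grounds. The same is true of the related question whether a scale invariant theory can have sectors with braid statistics.

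We shall answer both questions in the following setting. Let $\mathcal O\to\mathcal A(\mathcal O)$ be a local net of von Neumann algebras on a separable Hilbert space $\mathcal H_0$, indexed by the double cones of the $2+1$-dimensional Minkowski space. For an unbounded region $X$ we denote by $\mathfrak A(X)$ the C\*-algebra generated by the $\mathcal A(\mathcal O)$, $\mathcal O\subset X$, and by $\mathcal A(X)$ its weak closure. The causal complement of $X$ is $X'$. Our hypotheses are these.

*Vacuum.* The net is covariant under a positive energy representation $U_0$ of the Poincaré group. There is an invariant unit vector $\Omega$, whose multiples are the only translation invariant vectors. We write $\omega$ for its state.

*Space-like cones.* For each space-like cone $S$ the vector $\Omega$ is cyclic for $\mathcal A(S)$, and $\mathcal A(S')'=\mathcal A(S)$.

*Modular covariance.* For each wedge $W$ the modular group of $(\mathcal A(W),\Omega)$ is the group of boosts preserving $W$, as in the Bisognano-Wichmann theorem [3].

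By a *sector* we mean the class of an irreducible representation $\pi$ of the quasi-local algebra with three properties. It is equivalent to the vacuum representation $\pi_0$ on $\mathfrak A(S')$ for every space-like cone $S$. It is covariant under a positive energy representation $U_\pi$ of the covering of the Poincaré group. It has finite statistics. A sector $\rho$ is *transparent* if its statistics operators satisfy
$$\varepsilon(\sigma,\rho)\,\varepsilon(\rho,\sigma)=1$$
for all sectors $\sigma$.

Our main result, Theorem 3.1, is that *a sector containing a massless particle of discrete spin is transparent*. Such a particle therefore has permutation statistics, and it has no Aharonov-Bohm phase with any other cone-localized charge. Theorem 4.1 states that *in a dilation covariant net all sectors are transparent*.

Let us indicate the limits of these statements. Theorem 3.1 does not cover continuous spin, and it does not assert that a sector with braid statistics has a mass gap. Neither theorem concerns charges whose long range field prevents localization in cones. For instance, if a conformal Chern-Simons-matter theory is described by a net as above, Theorem 4.1 says that its anyonic charges cannot be sectors in our sense.

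The two proofs have a common last step. In Section 1 we show that a sector is transparent if its states can approach the vacuum on two large von Neumann algebras at the same time. For a massless particle the natural candidates are one-particle states whose energy tends to zero. The difficulty is that convergence on local observables is not enough. We need convergence on the weak closures, where the limit state might be singular.

We exclude this by means of the modular theory of cuts of a null plane. Casini, Teste and Torroba obtained commuting positive generators of the deformations of such cuts in the vacuum sector [8]; see also [20]. In Section 2 we construct these generators in a charged sector and prove an inequality of Beurling-Deny type for them. In Section 3 we show that they act on a soft massless particle as on a point particle. If the limit were singular, the side of a line on which the particle lies could be measured sharply in each of two opposite wedges, and this contradicts the positivity of the energy. Section 4 treats scale invariant nets.

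## 1. A Criterion for the Triviality of the Monodromy

We use the coordinates $x^\pm=x^0\pm x^1$ and $y=x^2$, and the wedge $W=\{x^+>0>x^-\}$. Let $G$ be the connected Lorentz group. We shall need the boosts and the null rotations
$$\Lambda(t)(x^+,x^-,y)=(e^{-2\pi t}x^+,\ e^{2\pi t}x^-,\ y),$$
$$n(c)(x^+,x^-,y)=(x^++2cy+c^2x^-,\ x^-,\ y+cx^-).$$
We denote by $r$ the rotation by $\pi$, by $\tau(a)$ the translation $y\to y+a$, and by $\ell$ the null vector with $x^+=1$, $x^-=y=0$. The same symbols denote the liftings to the covering group. In any representation $U$ we define $p$ and $N$ by
$$U(s\ell)=e^{isp},\qquad U(n(c))=e^{icN}.$$
These operators commute. Conjugation by $U(\Lambda(t))$ multiplies both by $e^{-2\pi t}$, and
$$U(\tau(a))NU(\tau(a))^*=N-2ap.\tag{1.1}$$

We put $\mathcal M=\mathcal A(W)$, so that its modular group is $U_0(\Lambda(t))$. Modular covariance implies duality for wedges, $\mathcal M'=\mathcal A(W')$ [14, Proposition 2.5]. As is well known, $\mathcal M$ is a factor because the vacuum is unique.

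**1.1. Lemma.** *(a) Let $\mathcal N$ be a von Neumann algebra on $\mathcal H_0$ for which $\Omega$ is separating, and which is mapped into itself by the translations $-s\ell$, $s\ge0$. Then $\omega$ is its only normal state invariant under these translations.*

*(b) Let $U_k$ be unitary representations of the covering of the Poincaré group without non-zero translation invariant vectors. There are no unit vectors $\zeta_k$ such that $\|U_k(g)\zeta_k-\zeta_k\|\to0$ for every Lorentz transformation $g$ in a neighbourhood of the identity.*

**Proof.** (a) The kernel of $p$ is the spectral subspace of a light ray. With the origin removed, the rotated rays have mutually orthogonal spectral projections, which depend strongly continuously on the angle. These projections therefore vanish, and $\ker p=\mathbb C\Omega$. Since $\Omega$ is separating, the ergodic means of $A\in\mathcal N$ converge strongly to $\omega(A)$.

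(b) The momentum distributions of the $\zeta_k$ define probability measures on the real projective plane, and any limit point of these is $G$-invariant. A probability measure invariant under $\Lambda$ is carried by the three eigenlines of $\Lambda$, and so is not rotation invariant. $\square$

We recall some facts from the theory of cone-localized sectors [7, 11, 12, 13]. A sector has a normal extension to each $\mathcal A(S')$. It can be realized on $\mathcal H_0$ by a morphism $\rho$ localized in any given cone $S$, that is, acting identically on $\mathfrak A(S')$. We write $(\rho,\sigma)$ for the space of intertwiners. It lies in $\mathcal A(S)$ if both morphisms are localized in $S$.

Once an auxiliary cone $S_a$ is fixed, morphisms localized space-like to it are composed by means of their normal extensions to the algebras $\mathcal A(S_a'+x)$. Finite statistics gives a covariant conjugate $\bar\rho$, localized in the same cone as $\rho$, and intertwiners $R\in(\mathrm{id},\bar\rho\rho)$, $\bar R\in(\mathrm{id},\rho\bar\rho)$ with
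$$\rho(R^*)\bar R=1,\qquad \bar\rho(\bar R^*)R=1.\tag{1.2}$$

Finally, let $\sigma_1,\sigma_2$ be equivalent morphisms localized in cones space-like to $S$ and $S_a$, one on each side of $S$. If $w\in(\sigma_1,\sigma_2)$ is unitary, then
$$m=w^*\rho(w)\in(\rho\sigma_1,\rho\sigma_1)\tag{1.3}$$
is the monodromy operator or its adjoint, according to the orientation.

Now put
$$W_c=n(c)W=\{x^-<0,\ x^+>2cy-c^2x^-\},$$
and note that $W_c'=-W_c$. Let $S_+$ and $S_1$ be cones with apex at the origin around the directions $(x^0,x^1,x^2)=(1,2,0)$ and $(1,0,2)$. Let $S_-=rS_+$ and $S_2=rS_1$. If the cones are narrow enough, they are mutually space-like and
$$S_+\subset W_c\quad(|c|\le1),\qquad S_1\subset W_1',\qquad S_2\subset W_{-1}'.\tag{1.4}$$
Their cyclic order is $S_+,S_1,S_-,S_2$. We define
$$\mathcal R_+=\bigvee_{|c|\le1}\mathcal A(W_c'),\qquad \mathcal R_-=U_0(r)\mathcal R_+U_0(r)^*.$$
Since $\mathcal R_\pm\subset\mathcal A(S_\pm')$, the vacuum is separating for both algebras, and every sector $\pi$ has normal extensions $\pi_\pm$ to them.

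**1.2. Theorem.** *Let $\pi$ be a sector. Suppose there are unit vectors $\xi_k\in\mathcal H_\pi$ such that, along some ultrafilter,*
$$\lim_k\,\langle\xi_k,\pi_\pm(A)\xi_k\rangle=\omega(A),\qquad A\in\mathcal R_\pm,\tag{1.5}$$
*for both signs. Then $\pi$ is transparent.*

The principle that a braiding is controlled by the asymptotic behaviour of charge transporters appears in [6].

**Proof.** We realize $\pi$ by a morphism $\rho$ localized in $S_+$, and take $S_-$ as auxiliary cone. Then $\pi_+$ is the identity map of $\mathcal R_+$, while $\pi_-$ is the extension of $\rho$ that occurs in (1.3). Given a sector $\sigma$, let $\sigma_1,\sigma_2$ be representatives localized in $S_1,S_2$, and let $w\in(\sigma_1,\sigma_2)$ be unitary.

We claim that $w\in\mathcal R_+\cap\mathcal R_-$. All the algebras $\mathcal A(W_c)$, $|c|\le1$, lie in $\mathcal A((-S_+)')$. The two morphisms extend normally to this algebra, and $w$ intertwines the extensions. By (1.4), $\sigma_1$ acts identically on $\mathcal A(W_1)$ and $\sigma_2$ on $\mathcal A(W_{-1})$. Hence $w$ commutes with $\bigcap_{|c|\le1}\mathcal A(W_c)=\mathcal R_+'$. Since $r$ exchanges $S_1$ and $S_2$, the same argument gives $w\in\mathcal R_-$.

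Both $\pi_+$ and $\pi_-$ act identically on $\mathcal A(S_1)\subset\mathcal R_+\cap\mathcal R_-$. For $X\in\mathcal R_+\cap\mathcal R_-$ and $B\in\mathcal A(S_1)$ we thus have
$$\lim_k\|(\pi_\pm(X)-B)\xi_k\|=\|(X-B)\Omega\|.$$
The right hand side can be made arbitrarily small by the choice of $B$. Therefore
$$\lim_k\|(\rho(X)-X)\xi_k\|=0.\tag{1.6}$$

Let $R,\bar R\in\mathcal A(S_1)$ solve the conjugate equations for $\sigma_1$, and take $X=w\bar R$. Then $\rho(X)-X=w(m-1)\rho(\bar R)$. The operator $\rho(\bar R)^*|m-1|^2\rho(\bar R)$ belongs to $(\rho,\rho)=\mathbb C$, so it vanishes by (1.6). Thus $(m-1)\rho(\bar R)=0$, and by (1.2)
$$m-1=(m-1)\,\rho\big(\sigma_1(R^*)\bar R\big)=\rho\sigma_1(R^*)\,(m-1)\rho(\bar R)=0.\qquad\square$$

## 2. Cuts of a Null Plane in a Charged Sector

In this section $\pi$ is any sector. We put
$$\mathcal H=\mathcal H_0\oplus\mathcal H_\pi,\qquad U=U_0\oplus U_\pi,$$
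and denote by $e$ the projection onto $\mathcal H_0$. With a wedge $V$ we associate the von Neumann algebra
$$\mathcal L(V)=(\pi_0\oplus\pi)(\mathfrak A(V'))',$$
and we write $\mathcal L=\mathcal L(W)$. These algebras are isotonous and $U$-covariant, and they contain $e$. If $\pi$ is realized by a morphism localized in $V$, then $\mathcal L(V)=\mathcal A(V)\otimes M_2(\mathbb C)$. The off-diagonal elements play the role of charged fields.

For $h=(s,c)\in\mathbb R^2$ let $W_h=W_c+s\ell$, and let $P(h)$ be the closure of $sp+cN$. Then $\Lambda(t)W_h=W_{\lambda h}$ with $\lambda=e^{-2\pi t}$. The letter $\Gamma$ will always denote a compact convex subset of $\mathbb R^2$ containing $0$, and
$$\mathcal L_\Gamma=\bigcap_{h\in\Gamma}\mathcal L(W_h).$$
Sums of strongly commuting self-adjoint operators are understood to be closed.

**2.1. Theorem.** *There are positive self-adjoint operators $P_\Gamma$ on $\mathcal H$, commuting with $e$ and annihilating $\Omega$, with the following properties.*

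*(a) For $s\ge0$ one has $e^{isP_\Gamma}\mathcal Le^{-isP_\Gamma}=\mathcal L_{s\Gamma}$. Conjugation by $U(\Lambda(t))$ multiplies $P_\Gamma$ by $e^{-2\pi t}$.*

*(b) The $P_\Gamma$ commute strongly with each other and with $p$ and $N$. Moreover $P_{\Gamma_1+\Gamma_2}=P_{\Gamma_1}+P_{\Gamma_2}$, and $P_\Gamma=P_{\Gamma-h}+P(h)$ for $h\in\Gamma$.*

*(c) If $\mathcal L_{\Gamma_2}\subset\mathcal L_{\Gamma_1}$, then $P_{\Gamma_2}\ge P_{\Gamma_1}$.*

*(d) $U(\tau(a))P_\Gamma U(\tau(a))^*=P_{\Gamma^a}$, where $\Gamma^a=\{(s-2ca,c):(s,c)\in\Gamma\}$.*

We shall use the structure theorem for half-sided modular inclusions [25, 1]. Let $\mathcal N_1\subset\mathcal N_0$ have a common cyclic and separating vector $\Xi$, with modular operators $\Delta_1,\Delta_0$. Suppose that $\Delta_0^{it}\mathcal N_1\Delta_0^{-it}\subset\mathcal N_1$ for $t\le0$. Then there is a self-adjoint $T\ge0$ with $T\Xi=0$ and
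$$\Delta_1^{it}\Delta_0^{-it}=e^{i(1-e^{-2\pi t})T},\qquad \Delta_0^{it}T\Delta_0^{-it}=e^{-2\pi t}T,\qquad \mathcal N_1=e^{iT}\mathcal N_0e^{-iT}.\tag{2.1}$$
For Connes cocycles and standard forms we refer to [24].

First we make the boosts into a modular group of $\mathcal L$. The identification of the covariance cocycle with a Connes cocycle is due to Longo [17].

**2.2. Lemma.** *There is a faithful normal positive functional $\varphi$ on $\mathcal L$, with $e$ in its centralizer and $\varphi(eXe)=\langle\Omega,X\Omega\rangle$, which has the following property. Let $\Xi$ be its GNS vector and $\Delta$ its modular operator, and identify $\mathcal H$ with $\overline{\mathcal Le\Xi}$ by $X\Omega\mapsto Xe\Xi$. Then $\Delta^{it}|_{\mathcal H}=U(\Lambda(t))$.*

**Proof.** Realize $\pi$ by a morphism $\rho$ localized in $W$. By wedge duality, $z_t=U_\rho(\Lambda(t))U_0(\Lambda(-t))$ belongs to $\mathcal M$. It is a cocycle for the modular group of $\omega$. By Connes' theorem, $z_t=(D\chi:D\omega)_t$ for a faithful normal semifinite weight $\chi$ on $\mathcal M$.

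We show that $\chi$ is finite. By (1.2), $\rho(\mathcal M)$ has finite index in $\mathcal M$. So its relative commutant is finite-dimensional, and there is a faithful normal expectation $E:\mathcal M\to\rho(\mathcal M)$. Put $\chi_0=\omega\circ\rho^{-1}\circ E$. The modular groups of $\chi$ and $\chi_0$ agree on $\rho(\mathcal M)$ and leave it invariant. Hence $(D\chi:D\chi_0)_t$ is a cocycle in the relative commutant. It has the form $h_1^{it}h_0^{-it}$ with $h_0,h_1$ positive and invertible, and therefore extends boundedly and analytically to every horizontal strip. It follows that $\chi\le C\chi_0$ for some $C$.

The functional $\varphi=\omega\oplus\chi$ on $\mathcal M\otimes M_2(\mathbb C)$ has the required properties. $\square$

In particular the modular group of $\varphi$ is $\operatorname{Ad}U(\Lambda(t))$. The formula
$$\varphi(XeX^*)=\|\Delta^{1/2}X\Omega\|^2$$
determines $\varphi$, and shows that $\varphi$ is invariant under $\operatorname{Ad}U(\tau(a))$.

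**Proof of Theorem 2.1.** The intersection of the $W_h$, $h\in\Gamma$, contains a space-like cone around the ray $(x^+,x^-,y)=(C+Cu,-u,0)$, $u>0$, if $C$ is large. Localize $\pi$ in this cone. For $0<\lambda\le1$ we then have $\mathcal L_{\lambda\Gamma}=\mathcal M_\lambda\otimes M_2(\mathbb C)$, where $\mathcal M_\lambda=\bigcap_{h\in\lambda\Gamma}\mathcal A(W_h)$.

The $\mathcal M_\lambda$ increase as $\lambda\downarrow0$. They generate a boost invariant subalgebra of $\mathcal M$ with $\Omega$ cyclic, which is $\mathcal M$ by Takesaki's theorem. So $\bigcup_\lambda\mathcal L_{\lambda\Gamma}$ is weakly dense in $\mathcal L$.

We have $\Delta^{it}\mathcal L_\Gamma\Delta^{-it}=\mathcal L_{e^{-2\pi t}\Gamma}$, and this is contained in $\mathcal L_\Gamma$ for $t\le0$. If $\zeta\perp\mathcal L_\Gamma\Xi$ and $X\in\mathcal L_\Gamma$, then $\langle\zeta,\Delta^{it}X\Xi\rangle$ vanishes for $t\le0$, hence for all $t$ by analyticity. Thus $\zeta=0$, and $\Xi$ is cyclic for $\mathcal L_\Gamma$.

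Let $\Delta_\Gamma$ be the modular operator of $(\mathcal L_\Gamma,\Xi)$, and let $T_\Gamma$ be given by (2.1). Since $e\in\mathcal L_\Gamma$ lies in the centralizer of $\varphi$, both $\Delta$ and $\Delta_\Gamma$ commute with $e$ and with the projection $X\Xi\mapsto Xe\Xi$ onto $\mathcal H$. So does $T_\Gamma$. We define $P_\Gamma=T_\Gamma|_{\mathcal H}$, and (a) follows from (2.1).

The restriction of $\Delta_\Gamma^{1/2}$ to $\mathcal H$ has $\mathcal L_\Gamma\Omega$ as a core, and
$$\|\Delta_\Gamma^{1/2}X\Omega\|^2=\varphi(XeX^*),\qquad X\in\mathcal L_\Gamma.\tag{2.2}$$
Together with the invariance of $\varphi$ under $\tau(a)$, this gives (d). For the rest of the proof the modular operators are restricted to $\mathcal H$.

To prove (b) we use the following remark.

$(\ast)$ Let $Z$ be self-adjoint on $\mathcal H$ and commute with $e$, with $Z\Omega=0$ and $\Delta^{it}Z\Delta^{-it}=e^{-2\pi t}Z$. Suppose that $\operatorname{Ad}e^{iZ}$ maps $\mathcal L_{\Gamma_1}$ onto $\mathcal L_{\Gamma_2}$ and preserves $\varphi$ on $\mathcal L_{\Gamma_1}$. Then $Z$ commutes strongly with $P_{\Gamma_1}$, and $P_{\Gamma_2}=P_{\Gamma_1}+Z$.

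Indeed (2.2) gives $\Delta_{\Gamma_2}=e^{iZ}\Delta_{\Gamma_1}e^{-iZ}$. With $u=1-e^{-2\pi t}$ we get from (2.1)
$$e^{iuP_{\Gamma_2}}=\big(e^{iZ}e^{iuP_{\Gamma_1}}e^{-iZ}\big)\,e^{iuZ},\qquad u<1.$$
If the product of two one-parameter groups satisfies the group law near $0$, the two groups commute. This proves $(\ast)$.

Let $h\in\Gamma$. Then $\operatorname{Ad}e^{iP(h)}$ maps $\mathcal L_{\Gamma-h}$ onto $\mathcal L_\Gamma$. To see that it preserves $\varphi$ there, let $d(\lambda)$ be the norm of $\varphi\circ\operatorname{Ad}e^{i\lambda P(h)}-\varphi$ on the algebra $\mathcal L_{[-\lambda h,0]}$ of the segment $[-\lambda h,0]$. By boost invariance $d(\lambda)$ does not depend on $\lambda>0$. On the other hand $d(\lambda)\to0$ as $\lambda\to0$, as one sees by extending $\varphi$ to a normal functional on $B(\mathcal H)$. Hence $d(1)=0$. Since $\mathcal L_{\Gamma-h}\subset\mathcal L_{[-h,0]}$, the remark applies, and $P_\Gamma=P_{\Gamma-h}+P(h)$ commutes with $P(h)$.

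Adding the segment $[-1,0]\times\{0\}$ to $\Gamma$ does not change $\mathcal L_\Gamma$. After this enlargement either $\Gamma$ spans $\mathbb R^2$, or it lies on the first axis and $P_\Gamma$ is a multiple of $p$. In both cases $P_\Gamma$ commutes with every $P(h)$.

It follows that $\operatorname{Ad}e^{iP_{\Gamma_1}}$ maps $\mathcal L(W_h)$ onto $\bigcap_{h'\in\Gamma_1}\mathcal L(W_{h+h'})$, hence $\mathcal L_{\Gamma_2}$ onto $\mathcal L_{\Gamma_1+\Gamma_2}$. It preserves $\varphi$ because $T_{\Gamma_1}\Xi=0$. A second use of $(\ast)$ completes the proof of (b).

For (c) put $Z=P_{\Gamma_2}-P_{\Gamma_1}$. By hypothesis $\operatorname{Ad}e^{isZ}$ maps $\mathcal L$ into itself for $s=1$, and so, by boosting, for all $s\ge0$. With $\lambda=e^{-2\pi t}\ge1$ we get
$$\Delta_{\Gamma_1}^{it}\mathcal L_{\Gamma_2}\Delta_{\Gamma_1}^{-it}=\operatorname{Ad}\big(e^{iP_{\Gamma_2}}e^{i(\lambda-1)Z}\big)(\mathcal L)\subset\mathcal L_{\Gamma_2}.$$
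Thus $\mathcal L_{\Gamma_2}\subset\mathcal L_{\Gamma_1}$ is half-sided modular. By (2.1) its positive generator restricts to $Z$ on $\mathcal H$. $\square$

For $\psi\in\mathcal H_\pi$ let $|\psi|\in\mathcal H_0$ be the vector in the natural cone of $(\mathcal M,\Omega)$ which represents the functional $\langle\psi,\pi(\cdot)\psi\rangle$ on $\mathcal M'$. The map $A|\psi|\mapsto\pi(A)\psi$, $A\in\mathcal M'$, defines a partial isometry $v$ with
$$v\in(1-e)\mathcal Le,\qquad v|\psi|=\psi,\qquad v^*\psi=|\psi|.\tag{2.3}$$
The next proposition is a form of the Beurling-Deny inequality for positivity preserving semigroups, cf. [9]. It transfers energy estimates from the charged sector to the vacuum sector.

**2.3. Proposition.** *For $\psi\in\mathcal H_\pi$ and $s\in\mathbb R$,*
$$\big\|(e^{isP_\Gamma}-1)|\psi|\big\|^2\le10\,\big\langle\psi,(1-e^{-|s|P_\Gamma})\psi\big\rangle.$$

**Proof.** We may assume $s\ge0$. We work in the GNS space of $\varphi$, with modular conjugation $J$ and natural cone $\mathcal P$, and write $T=T_\Gamma$. Continuing the second relation in (2.1) to $t=-i/4$ gives
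$$e^{-sT}\Delta^{1/4}X\Xi=\Delta^{1/4}\big(e^{isT}Xe^{-isT}\big)\Xi,\qquad X\in\mathcal L.$$
Hence $e^{-sT}$ maps $\mathcal P$ into itself, and so commutes with $J$.

Put $\eta=|\psi|\in\mathcal P$ and $\eta'=vJvJ\eta$. The two vectors
$$\zeta_\pm=(e\pm v)J(e\pm v)J\eta=\eta+\eta'\pm(\psi+J\psi)$$
belong to $\mathcal P$. The four summands lie in the four joint eigenspaces of $e$ and $JeJ$, which reduce $T$. Therefore
$$0\le\langle\zeta_+,e^{-sT}\zeta_-\rangle=\langle\eta,e^{-sT}\eta\rangle+\langle\eta',e^{-sT}\eta'\rangle-2\langle\psi,e^{-sT}\psi\rangle.$$
Since $\|\eta'\|\le\|\eta\|=\|\psi\|$, we obtain
$$\langle\eta,(1-e^{-sT})\eta\rangle\le2\langle\psi,(1-e^{-sT})\psi\rangle.$$
It remains to note that $|e^{iu}-1|^2\le5(1-e^{-u})$ for $u\ge0$. $\square$

We shall use two of these generators:
$$N_+=P_{\{0\}\times[0,1]},\qquad N_-=P_{\{0\}\times[-1,0]}.$$
They move the halves $y>0$ and $y<0$ of the edge of $W$ along its future horizon. By Theorem 2.1,
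$$N=N_+-N_-,\qquad \operatorname{Ad}e^{i(N_++N_-)}(\mathcal L)=\{A\oplus\pi_+(A):A\in\mathcal R_+\}'.\tag{2.4}$$

**2.4. Remark.** Our hypotheses are preserved if we reflect the time coordinate and pass to the conjugate Hilbert spaces. The time reflection equals $-r$ and leaves $W$ invariant. So all the above has a counterpart for the past horizon of $W$. The operator
$$\tilde N=-U(r)NU(r)^*$$
is the difference of commuting positive operators $\tilde N_\pm$, which commute with $e$ and annihilate $\Omega$. For $s\ge0$, $\operatorname{Ad}e^{-is\tilde N_\pm}$ maps $\mathcal L$ into itself. Proposition 2.3 holds for $\tilde N_\pm$, with the same vector $|\psi|$.

## 3. Sectors Containing a Massless Particle

**3.1. Theorem.** *Let $\pi$ be a sector such that $U_\pi$ contains an irreducible representation of mass zero and discrete spin. Then $\pi$ is transparent.*

Let $K\subset\mathcal H_\pi$ be the space of this representation, and $E_K$ the projection onto it. The boosts $\Lambda(t)$ normalize the stabilizer of $\ell$, and they fix the inducing character because the spin is discrete. Right translation by these boosts therefore defines dilations on $K$. These are unitaries $D(\lambda)$, $\lambda>0$, which commute with the Lorentz transformations and satisfy
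$$U(\lambda x)D(\lambda)=D(\lambda)U(x)\tag{3.1}$$
for all translations $x$. They are not assumed to come from a symmetry of the net.

The group generated by $\Lambda$ and $n$ acts simply transitively on the part $p>0$ of the light cone. Hence $K$ is an $L^2$ space in $p$ and the transverse momentum, and $n(c)$ acts by shifting the latter. A Fourier transform in the transverse momentum identifies $K$ with $L^2(\mathbb R_+\times\mathbb R)$, where the coordinates are
$$p\quad\text{and}\quad Y=N/2p.$$
In particular $p$ and $N$ generate a maximal abelian algebra on $K$. By (1.1), conjugation by $U(\tau(a))$ sends $Y$ to $Y-a$. We denote by $Q$ the projection of $K$ onto $Y>0$.

We fix a free ultrafilter on $\mathbb N$, along which all limits in $k$ are taken. Let $\mathcal H^\infty$ be the corresponding ultrapower of $\mathcal H$. Bounded operators on $\mathcal H$ act on it term by term. The soft one-particle states are described by the isometry
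$$D_\infty:K\to\mathcal H^\infty,\qquad D_\infty\psi=(D(k)\psi)_k.$$

Let $Z$ be one of the five operators $N_\pm$, $\tilde N_\pm$, $p$. We associate with it an operator $Z^K$ on $K$. Namely, $N_\pm^K$ are the positive and negative parts of $N|_K$, $\tilde N^K_\pm$ are those of $\tilde N|_K$, and $p^K=0$. The operators $N_\pm$ need not leave $K$ invariant, but they do so in the soft limit.

**3.2. Lemma.** *For each of these five operators, and each bounded uniformly continuous function $f$ on $[0,\infty)$,*
$$f(Z)D_\infty=D_\infty f(Z^K).$$

**Proof.** The case $Z=p$ follows from (3.1). By Remark 2.4 it remains to consider $N_\pm$.

The operator $E_Ke^{-N_-}E_K$ commutes with $p$ and $N$. So it is the multiplication by a function $g(p,Y)$ with $0\le g\le1$. Conjugating by a boost we get
$$E_Ke^{-N_-/k}E_K=g(p/k,Y).$$

Let $\Gamma=\{0\}\times[-1,0]$. For $a\ge0$ we have $\mathcal L_{\Gamma^a}\subset\mathcal L_\Gamma$. Theorem 2.1 (b), (c), (d) then gives $g(p,Y-a)\le g(p,Y)$ almost everywhere. We may thus choose $g$ non-decreasing in $Y$.

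If $\psi\in QK$, it follows that
$$\langle D(k)\psi,e^{-N_-}D(k)\psi\rangle=\langle\psi,g(p/k,kY)\psi\rangle\ge\langle\psi,g(p/k,Y)\psi\rangle=\langle\psi,e^{-N_-/k}\psi\rangle.$$
The last term tends to $\|\psi\|^2$. So the spectral measure of $N_-$ in $D(k)\psi$ concentrates at $0$. Now $N_+=N+N_-$ with commuting summands, and $N$ commutes with $D(k)$. Hence
$$f(N_-)D_\infty\psi=f(0)D_\infty\psi,\qquad f(N_+)D_\infty\psi=D_\infty f(N)\psi.$$
For $\psi\in(1-Q)K$ one argues in the same way with $N_+$ and $a\le0$. $\square$

For $\psi\in K$ we put
$$\eta(\psi)=\big(|D(k)\psi|\big)_k\in e\mathcal H^\infty.$$
Let $\tilde Q=U(r)(1-Q)U(r)^*$ be the projection of $K$ onto $\tilde N>0$.

**3.3. Lemma.** *If $\psi_1\in QK$ and $\psi_2\in(1-Q)K$, then*
$$\langle\eta(\psi_1),\eta(\psi_2)\rangle=\langle\eta(\psi_1),\Omega\rangle\langle\Omega,\eta(\psi_2)\rangle.$$
*The same holds with $\tilde Q$ in place of $Q$.*

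**Proof.** Let $Z$ be one of $N_\pm$, $\tilde N_\pm$. By Proposition 2.3 and Lemma 3.2,
$$\|(e^{isZ}-1)\eta(\psi)\|^2\le10\,\langle\psi,(1-e^{-|s|Z^K})\psi\rangle,\qquad\psi\in K.\tag{3.2}$$
So the orbits of $\eta(\psi)$ under $n(c)$ and $rn(c)r^{-1}$ are continuous. These are opposite unipotent subgroups of $G\cong{\rm PSL}(2,\mathbb R)$, and every element of $G$ close to the identity is a product of at most six small elements of them. Hence $\eta(\psi)$ lies in the closed subspace of $e\mathcal H^\infty$ on which $G$ acts strongly continuously. By Lemma 1.1 (b), applied to $\mathcal H_0\ominus\mathbb C\Omega$, the only $G$-invariant vectors there are the multiples of $\Omega$.

Inequality (3.2) also shows that $\eta(\psi_1)$ is fixed by $e^{icN_-}$, and $\eta(\psi_2)$ by $e^{icN_+}$. Therefore
$$\langle\eta(\psi_1),\eta(\psi_2)\rangle=\langle\eta(\psi_1),e^{-icN_-}e^{icN_+}\eta(\psi_2)\rangle=\langle\eta(\psi_1),U_0(n(c))\eta(\psi_2)\rangle.$$
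By the Howe-Moore theorem [15], the matrix coefficients of a unitary representation of $G$ without invariant vectors vanish at infinity. Letting $c\to\infty$ gives the result. The proof for $\tilde Q$ is the same. $\square$

We can now show that the soft states do not all become orthogonal to the vacuum on $\mathcal M'$. The end of the argument is in the spirit of Malament's theorem on localization [19].

**3.4. Proposition.** *There is $\psi\in K$ with $\langle\Omega,\eta(\psi)\rangle\ne0$.*

**Proof.** Let $V$ be $W$ or $W'$. Call a projection $F$ on $K$ *measurable in $V$* if for every $\psi\in K$ there are projections $E_k\in\mathcal A(V)$ with
$$\lim_k\|\pi(E_k)D(k)\psi-D(k)F\psi\|=0.$$
If $F_1$ is measurable in $W$ and $F_2$ in $W'$, then $\langle F_1\psi,F_2\psi\rangle$ is real for every $\psi$, by locality. So $F_1$ and $F_2$ commute.

Suppose that the proposition is false. We first show that $Q$ is measurable in $W'$. Given $\psi$, put $\psi_1=Q\psi$ and $\psi_2=(1-Q)\psi$. Let $\phi_{i,k}$ be the positive functional defined by $D(k)\psi_i$ on $\mathcal M'$. By Lemma 3.3 we have $\eta(\psi_1)\perp\eta(\psi_2)$. The Powers-Størmer inequality then gives
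$$\lim_k\|\phi_{1,k}-\phi_{2,k}\|\ge\|\eta(\psi_1)-\eta(\psi_2)\|^2=\|\psi_1\|^2+\|\psi_2\|^2.$$
Let $E_k\in\mathcal M'$ be the support of the positive part of $\phi_{1,k}-\phi_{2,k}$. Then
$$\|\phi_{1,k}-\phi_{2,k}\|=\|\psi_1\|^2+\|\psi_2\|^2-2\phi_{1,k}(1-E_k)-2\phi_{2,k}(E_k).$$
So $\phi_{1,k}(1-E_k)$ and $\phi_{2,k}(E_k)$ tend to $0$, which proves the claim.

In the same way $\tilde Q$ is measurable in $W'$. Rotating back by $\pi$, we see that $1-Q$, and hence $Q$, is measurable in $W$.

Put $Q_s=U(s\,r\ell)QU(s\,r\ell)^*$. For $s\ge0$ the translations $ks\,r\ell$ map $W'$ into itself, so by (3.1) $Q_s$ is measurable in $W'$. Thus $Q$ commutes with $Q_s$ for $s\ge0$, and the $Q_s$, $s\in\mathbb R$, generate an abelian von Neumann algebra.

By Borchers' theorem [4], a one-parameter unitary group with positive generator which normalizes a von Neumann algebra induces inner automorphisms of it. Hence $Q_s=Q$. But $Q$ also commutes with $U(n(c))$, and the vectors $n(c)r\ell$ span the Minkowski space. So $Q$ commutes with all translations. This is absurd, since $\tau(a)$ transforms $Q$ into the projection onto $Y>a$. $\square$

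**Proof of Theorem 3.1.** Let $\mathcal V\subset\mathcal H^\infty$ be the closure of the space of vectors $(X_k\Omega)_k$, where $(X_k)$ is a norm bounded sequence in $\mathcal L$. Let $q$ be the projection onto $\mathcal V$. It commutes with $e$, because $e\in\mathcal L$.

Let $Z$ be one of $N_\pm$, $p$. For $X\in\mathcal L$,
$$(1-iZ)^{-1}X\Omega=\Big(\int_0^\infty e^{-s}\,e^{isZ}Xe^{-isZ}\,ds\Big)\Omega,$$
and the integral is an element of $\mathcal L$ of norm at most $\|X\|$. So $\mathcal V$ is invariant under $(1-iZ)^{-1}$.

The function $u\mapsto(1-iu)^{-1}$ maps $[0,\infty]$ homeomorphically onto a half circle, on which the polynomials are dense in the continuous functions. Hence $\mathcal V$ is invariant under $f(Z)$ for all $f\in C_0[0,\infty)$, and $q$ commutes with these operators. The same holds for $Z=\tilde N_\pm$, using $(1+iZ)^{-1}$.

Consider the map
$$j=qD_\infty:K\to(1-e)\mathcal H^\infty.$$
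If $v_k$ is the partial isometry (2.3) of $D(k)\psi$, then
$$\langle(v_k\Omega)_k,D_\infty\psi\rangle=\langle\Omega,\eta(\psi)\rangle.$$
So $j\neq0$ by Proposition 3.4.

By Lemma 3.2, $f(Z)j=jf(Z^K)$ for $f\in C_0[0,\infty)$ and each of the five operators $Z$. The vectors $f(Z^K)\psi$ are dense in $K$, and $u\mapsto e^{isu}f(u)$ is again in $C_0[0,\infty)$. Therefore
$$e^{isZ}j=je^{isZ^K},\qquad s\in\mathbb R.\tag{3.3}$$

We draw three consequences. First, $j$ intertwines the groups $U(n(c))$ and $U(rn(c)r^{-1})$. These generate the covering of $G$, so $jK$ is invariant under the rotations. Second, $jK$ is pointwise fixed by the translations along $\ell$. Third,
$$jK=e^{i(N_++N_-)}jK\subset e^{i(N_++N_-)}\mathcal V.$$

Let $\xi\in jK$ be a unit vector. By the last inclusion and (2.4), it is a norm limit of vectors $(X_k\Omega)_k$ in which the $X_k$ are bounded and commute with $A\oplus\pi_+(A)$, $A\in\mathcal R_+$. The functional that such a vector defines on $\mathcal R_+$ is dominated by $\sup_k\|X_k\|^2\,\omega$. Hence the state $\langle\xi,\pi_+(\cdot)\xi\rangle$ is normal on $\mathcal R_+$. It is invariant under the translations $-s\ell$, $s\ge0$, so it equals $\omega$ by Lemma 1.1 (a).

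The same applies to $U(r)^*\xi\in jK$, and shows that $\langle\xi,\pi_-(\cdot)\xi\rangle=\omega$ on $\mathcal R_-$. A sequence of unit vectors of $\mathcal H_\pi$ representing $\xi$ thus satisfies (1.5), and Theorem 1.2 applies. $\square$

**3.5. Corollary.** *A sector $\rho$ as in Theorem 3.1 obeys para-Bose or para-Fermi statistics, and the rotation by $2\pi$ satisfies $U_\rho(2\pi)=\pm1$. The massless discrete spin representations with any other value of this phase occur in no sector.*

**Proof.** Transparency gives $\varepsilon(\rho,\rho)^2=1$. So the statistics operators represent the permutation group, and the statistics phase is $\pm1$. By the spin-statistics theorem for cone-localized sectors of a modular covariant net [18], this phase equals $U_\rho(2\pi)$. $\square$

## 4. Sectors of Scale Invariant Nets

In this section the net is also dilation covariant. That is, $U_0$ extends to a continuous unitary representation of the Poincaré group with dilations, and the dilations $V(\lambda)$ satisfy
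$$V(\lambda)\Omega=\Omega,\qquad V(\lambda)\mathcal A(\mathcal O)V(\lambda)^*=\mathcal A(\lambda\mathcal O).$$
We write $\delta_\lambda=\operatorname{Ad}V(\lambda)$. Conformal covariance is not required.

**4.1. Theorem.** *Every sector of a dilation covariant net is transparent. In particular all sectors obey para-Bose or para-Fermi statistics, and $U_\rho(2\pi)=\pm1$ in each of them.*

We have not assumed the sectors to be dilation invariant. This turns out to be automatic.

**4.2. Lemma.** *For every sector $\pi$ and every $\lambda>0$, the representation $\pi\circ\delta_\lambda$ is equivalent to $\pi$.*

**Proof.** Realize $\pi$ by a morphism $\rho$ localized in $S_+$, and put $\rho_\lambda=\delta_\lambda\rho\,\delta_\lambda^{-1}$. This is again a sector localized in $S_+$. The $\lambda$ with $\rho_\lambda\cong\rho$ form a subgroup of $\mathbb R_+$, so it is enough to consider $\lambda$ near $1$.

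Let $g$ range over a neighbourhood of the identity of the Lorentz group such that $gS_+\subset W$. The covariance cocycle $z(g)=U_\rho(g)U_0(g)^*$ then belongs to $\mathcal M$. Since dilations commute with Lorentz transformations, the cocycle of $\rho_\lambda$ is $\delta_\lambda(z(g))$. The product $\bar\rho\rho_\lambda$ is covariant under a representation $U_\lambda$, given for these $g$ by the usual formula
$$U_\lambda(g)=\bar\rho\big(\delta_\lambda(z(g))\big)\,U_{\bar\rho}(g).$$
As $\bar\rho$ is normal on $\mathcal M$, we have $U_\lambda(g)\to U_1(g)$ strongly when $\lambda\to1$.

The vector $R\Omega$ is $U_1$-invariant, because $(\mathrm{id},\bar\rho\rho)=\mathbb CR$ and the covering of the Poincaré group has no non-trivial character. By Lemma 1.1 (b), $U_\lambda$ has a translation invariant unit vector for all $\lambda$ close to $1$.

This vector defines a translation invariant state in the representation $\bar\rho\rho_\lambda$. The state is normal on $\mathcal A(W')$, so it coincides there with $\omega$ by Lemma 1.1 (a). By translation invariance it coincides with $\omega$ on all local algebras. Thus $\bar\rho\rho_\lambda$ contains the vacuum representation, and Frobenius reciprocity gives $\rho_\lambda\cong\rho$. $\square$

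**Proof of Theorem 4.1.** The dilations rescale the Hamiltonian, whose kernel is $\mathbb C\Omega$. So $V(k)$ converges weakly to the projection onto $\Omega$ as $k\to\infty$. The algebras $\mathcal R_\pm$ are dilation invariant and $\Omega$ is separating for them. Hence $\delta_k(A)\to\omega(A)$ weakly for $A\in\mathcal R_\pm$.

Let $\pi$ be a sector. By Lemma 4.2 there are unitaries $u_k$ with $\pi\circ\delta_k=\operatorname{Ad}u_k\circ\pi$. By normality the same relation holds for $\pi_\pm$. Take any unit vector $\xi\in\mathcal H_\pi$ and put $\xi_k=u_k^*\xi$. Then
$$\langle\xi_k,\pi_\pm(A)\xi_k\rangle=\langle\xi,\pi_\pm(\delta_k(A))\xi\rangle\to\omega(A),\qquad A\in\mathcal R_\pm.$$
By Theorem 1.2, $\pi$ is transparent. The remaining assertions follow as in Corollary 3.5. $\square$

## References

[1] Araki, H., Zsidó, L.: "Extension of the structure theorem of Borchers and its application to half-sided modular inclusions." Rev. Math. Phys. **17**, 491-543 (2005)

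[2] Binegar, B.: "Relativistic field theories in three dimensions." J. Math. Phys. **23**, 1511-1517 (1982)

[3] Bisognano, J., Wichmann, E.: "On the duality condition for a Hermitian scalar field." J. Math. Phys. **16**, 985-1007 (1975)

[4] Borchers, H.J.: "Energy and momentum as observables in quantum field theory." Commun. Math. Phys. **2**, 49-54 (1966)

[5] Bros, J., Mund, J.: "Braid group statistics implies scattering in three-dimensional local quantum physics." Commun. Math. Phys. **315**, 465-488 (2012)

[6] Buchholz, D., Doplicher, S., Morchio, G., Roberts, J.E., Strocchi, F.: "Asymptotic abelianness and braided tensor C\*-categories." In: Rigorous Quantum Field Theory, Progr. Math. **251**. Basel: Birkhäuser, 2007

[7] Buchholz, D., Fredenhagen, K.: "Locality and the structure of particle states." Commun. Math. Phys. **84**, 1-54 (1982)

[8] Casini, H., Teste, E., Torroba, G.: "Modular Hamiltonians on the null plane and the Markov property of the vacuum state." J. Phys. A **50**, 364001 (2017)

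[9] Cipriani, F.: "Dirichlet forms and Markovian semigroups on standard forms of von Neumann algebras." J. Funct. Anal. **147**, 259-300 (1997)

[10] Deser, S., Jackiw, R.: "Statistics without spin: massless D=3 systems." Phys. Lett. B **263**, 431-436 (1991)

[11] Fredenhagen, K., Rehren, K.-H., Schroer, B.: "Superselection sectors with braid group statistics and exchange algebras II." Rev. Math. Phys., Special Issue, 113-157 (1992)

[12] Fröhlich, J., Gabbiani, F.: "Braid statistics in local quantum theory." Rev. Math. Phys. **2**, 251-353 (1990)

[13] Guido, D., Longo, R.: "Relativistic invariance and charge conjugation in quantum field theory." Commun. Math. Phys. **148**, 521-551 (1992)

[14] Guido, D., Longo, R.: "An algebraic spin and statistics theorem." Commun. Math. Phys. **172**, 517-533 (1995)

[15] Howe, R., Moore, C.C.: "Asymptotic properties of unitary representations." J. Funct. Anal. **32**, 72-96 (1979)

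[16] Leinaas, J.M., Myrheim, J.: "On the theory of identical particles." Nuovo Cimento B **37**, 1-23 (1977)

[17] Longo, R.: "An analogue of the Kac-Wakimoto formula and black hole conditional entropy." Commun. Math. Phys. **186**, 451-479 (1997)

[18] Longo, R.: "On the spin-statistics relation for topological charges." In: Operator Algebras and Quantum Field Theory (Rome, 1996). Cambridge (MA): International Press, 1997

[19] Malament, D.: "In defense of dogma: why there cannot be a relativistic quantum mechanics of (localizable) particles." In: Perspectives on Quantum Reality, R. Clifton (ed.). Dordrecht: Kluwer, 1996

[20] Morinelli, V., Tanimoto, Y., Wegener, B.: "Modular operator for null plane algebras in free fields." Commun. Math. Phys. **395**, 331-363 (2022)

[21] Mund, J.: "No-go theorem for 'free' relativistic anyons in d=2+1." Lett. Math. Phys. **43**, 319-328 (1998)

[22] Mund, J.: "The spin-statistics theorem for anyons and plektons in d=2+1." Commun. Math. Phys. **286**, 1159-1180 (2009)

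[23] Schuster, P., Toro, N.: "A new class of particle in 2+1 dimensions." Phys. Lett. B **743**, 224-227 (2015)

[24] Takesaki, M.: *Theory of Operator Algebras II.* Berlin: Springer Verlag, 2003

[25] Wiesbrock, H.-W.: "Half-sided modular inclusions of von Neumann algebras." Commun. Math. Phys. **157**, 83-92 (1993)

[26] Wilczek, F.: "Quantum mechanics of fractional-spin particles." Phys. Rev. Lett. **49**, 957-959 (1982)
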